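\documentclass{elsarticle}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{openproblem}[thm]{Open Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{j}}

\begin{document}

\begin{frontmatter}

\title{On the orders of strongly regular self-complementary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order of a strongly regular self-complementary graph is an odd sum of two squares, and the question which orders occur goes back to Kotzig. It is shown that this classical condition is not sufficient. If the order $n$ is congruent to $1$ modulo $8$, then every prime that divides $n$ to an odd power is congruent to $1$ modulo $8$. This excludes almost all sums of two squares in that residue class, beginning with $65$. In particular, there are infinitely many orders for which conference graphs exist but none of them is self-complementary. The new condition is proved to be the only further obstruction to solving the underlying matrix equations over the rationals. In the opposite direction, vertex-transitive strongly regular self-complementary graphs on $m^4$ and on $9m^4$ vertices are constructed for every odd $m$. As a consequence, the orders of strongly regular self-complementary Cayley graphs on abelian groups are completely determined.
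\end{abstract}

\end{frontmatter}

\section{Introduction}

A graph is self-complementary if it is isomorphic to its complement. The first question about any class of such graphs is which numbers of vertices are possible. For regular graphs the answer is $n\equiv 1\pmod 4$, as shown by Sachs~\cite{sachs}. For vertex-transitive graphs a construction of Rao~\cite{rao} and a theorem of Muzychuk~\cite{muzychuk} show that the possible orders are exactly the odd sums of two squares. The arc-transitive ones have prime power order~\cite{zhang} and were classified by Peisert~\cite{peisert}.

The strongly regular case is much less understood. The problem of its orders goes back to Kotzig~\cite{kotzig}. It was studied by Rosenberg~\cite{rosenberg} and by Mathon~\cite{mathon}, who carried out an enumeration up to $49$ vertices (see also the survey~\cite{farrugia}). Paley graphs supply an example for each prime power $n\equiv 1\pmod 4$. Every strongly regular self-complementary graph is a conference graph, so its order is a sum of two squares by a theorem of Belevitch~\cite{belevitch} and van Lint and Seidel~\cite{lintseidel}. To the best of our knowledge no other restriction on the order has been found. Thus the known necessary condition is the very condition that is sufficient in the vertex-transitive case.

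These graphs also matter in the theory of graph homomorphisms. Orel~\cite{orel} proved that the complementary prism of a strongly regular self-complementary graph $\Gamma$ is a core. If $\Gamma$ is in addition vertex-transitive and has more than one vertex, then the prism is a vertex-transitive non-Cayley graph. The pentagon has all three properties and yields the Petersen graph. So it is natural to ask for which orders two, or all three, of these properties can be combined.

Our main result is a new obstruction. If a strongly regular self-complementary graph has $n\equiv 1\pmod 8$ vertices, then no prime congruent to $5$ modulo $8$ divides $n$ to an odd power (Theorem~\ref{thm-main}). The first order excluded is $65$, which is also the first sum of two squares that is odd, is not a prime power, and lies beyond Mathon's enumeration. Conference graphs of this order do exist~\cite{gritsenko}, so the obstruction is caused by self-complementarity. The same happens for infinitely many orders (Corollary~\ref{cor-65}). Moreover, among the sums of two squares that are congruent to $1$ modulo $8$, the orders that survive have density zero (Corollary~\ref{cor-density}).

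Our second result concerns graphs with all three properties. For each odd $m$ we construct strongly regular self-complementary Cayley graphs on $m^4$ and on $9m^4$ vertices. Together with a theorem of Wang~\cite{wang}, this solves the problem of orders for Cayley graphs on abelian groups (Theorem~\ref{thm-cayley}).

Section~2 collects the tools. In Section~3 we prove the obstruction and its corollaries, and we show that the rational matrix equations behind it impose nothing more (Proposition~\ref{prop-rational}). Section~4 contains the construction and can be read without Section~3. We do not determine all orders of strongly regular self-complementary graphs. What remains is formulated in Open Problem~\ref{op}.

\section{Preliminaries}

Subsection~2.1 is needed throughout the paper, while Subsection~2.2 is used only in Section~4.

\subsection{Self-complementary graphs and conference graphs}

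Graphs are finite and simple. The complement of $\Gamma$ is denoted by $\bar\Gamma$, and an isomorphism from $\Gamma$ to $\bar\Gamma$ is an \emph{antimorphism} of $\Gamma$. A \emph{conference graph} is a strongly regular graph with parameters $(n,\frac{n-1}{2},\frac{n-5}{4},\frac{n-1}{4})$, where $n>1$. We write $I$, $J$, and $\one$ for the identity matrix, the all-one matrix, and the all-one column. If $A$ is the adjacency matrix of $\Gamma$, we put
$$S(\Gamma)=2A+I-J.$$
This matrix has zero diagonal, entries $1$ at adjacent pairs, and entries $-1$ elsewhere. The \emph{square-free part} of a positive integer is the product of the primes that divide it to an odd power.

Lemma~\ref{lemma-cycles} is due to Sachs~\cite{sachs} and Ringel~\cite{ringel}.

\begin{lemma}\label{lemma-cycles}
An antimorphism of a graph on $n\equiv 1\pmod 4$ vertices has exactly one fixed point, and the lengths of its other cycles are divisible by four.
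\end{lemma}

The next lemma is standard. We include the short proof.

\begin{lemma}\label{lemma-conference}
Let $\Gamma$ be a graph on $n>1$ vertices and let $S=S(\Gamma)$.
\begin{enumerate}
\item[(i)] If $\Gamma$ is strongly regular and self-complementary, then it is a conference graph.
\item[(ii)] The graph $\Gamma$ is a conference graph if and only if $S^2=nI-J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(n,k,\lambda,\mu)$ be the parameters of $\Gamma$. Comparing them with those of $\bar\Gamma$ gives $n=2k+1$ and $\lambda=\mu-1$. The identity $k(k-\lambda-1)=(n-k-1)\mu$ then gives $k=2\mu$.

(ii) Either condition forces $\Gamma$ to be $\frac{n-1}{2}$-regular, since $S^2\one=0$ implies $S\one=0$ for a real symmetric matrix. For a graph of this valency $S^2=(2A+I)^2-nJ$. Hence $S^2=nI-J$ is equivalent to $A^2+A=\frac{n-1}{4}(I+J)$, which is the defining equation of a conference graph.
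\end{proof}

Part (i) of Lemma~\ref{lemma-known} is due to Gritsenko~\cite{gritsenko}, and part (ii) to Turyn~\cite{turyn1971}, who states it for conference matrices. We use them only in Corollary~\ref{cor-65}.

\begin{lemma}\label{lemma-known}
\emph{(i)} There is a conference graph on $65$ vertices. \emph{(ii)} If there is a conference graph on $n$ vertices, then there is one on $n^t$ vertices for every $t\geq 1$.
\end{lemma}

In Corollary~\ref{cor-density} we apply the following special case of a theorem of Landau~\cite{landau}.

\begin{lemma}\label{lemma-landau}
Let $N_d(x)$ be the number of positive integers up to $x$ whose prime factors are all congruent to $1$ modulo $d$. There are constants $C_4,C_8>0$ such that
$$N_4(x)\sim \frac{C_4\,x}{(\log x)^{1/2}}\quad\textrm{and}\quad N_8(x)\sim \frac{C_8\,x}{(\log x)^{3/4}}\qquad (x\to\infty).$$
\end{lemma}

\subsection{Cayley graphs on abelian groups}

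Let $G$ be a finite abelian group and let $D=-D$ be a subset of $G\setminus\{0\}$. In the Cayley graph $\textrm{Cay}(G,D)$ two elements of $G$ are adjacent if their difference is in $D$. If it is a conference graph, then $D$ is called a \emph{Paley type partial difference set}. Lemma~\ref{lemma-wang} was proved by Wang~\cite{wang}, building on work of Ma~\cite{ma}.

\begin{lemma}\label{lemma-wang}
If an abelian group of order $n>1$ contains a Paley type partial difference set, then $n$ is a prime power congruent to $1$ modulo $4$, or $n\in\{m^4,9m^4\}$ for some odd $m$.
\end{lemma}

For $f:G\to\Z$ and a complex character $\psi$ of $G$, put $\widehat f(\psi)=\sum_{x\in G}f(x)\psi(x)$. This is an algebraic integer, and Parseval's identity reads
\begin{equation}\label{e-parseval}
\sum_{\psi}|\widehat f(\psi)|^2=|G|\sum_{x\in G}f(x)^2.
\end{equation}
Suppose that $|G|=\nu^2$ for an odd positive integer $\nu$. We call $f:G\to\Z$ \emph{divisible} if $\widehat f(\psi)\in\nu\Z$ for all $\psi$. The indicator function of a set $U$ is denoted by $1_U$.

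\begin{lemma}\label{lemma-divisible}
Let $G$ and $G'$ be abelian groups of odd square order.
\begin{enumerate}
\item[(i)] If $U$ is a subgroup of $G$ and $\sqrt{|G|}$ divides $|U|$, then $1_U$ is divisible.
\item[(ii)] Divisible functions on $G$ are closed under integer linear combinations and under composition with automorphisms of $G$.
\item[(iii)] If $f$ is integer-valued and $2f$ is divisible, then $f$ is divisible.
\item[(iv)] If $f$ and $f'$ are divisible on $G$ and $G'$, respectively, then $(x,y)\mapsto f(x)f'(y)$ is divisible on $G\times G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\widehat{1_U}(\psi)\in\{0,|U|\}$, which gives (i). Claim (ii) holds since automorphisms permute the characters. In (iii) the algebraic integer $\widehat f(\psi)$ is rational, hence an integer, and $\sqrt{|G|}$ is odd. In (iv) the character sums are the products $\widehat f(\psi)\widehat{f'}(\psi')$.
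\end{proof}

The argument in the next proof is familiar from the theory of skew Hadamard difference sets (cf.~\cite{cxs}).

\begin{lemma}\label{lemma-paley}
Let $|G|=\nu^2>1$ be odd, and let $f$ be a divisible function with $f(0)=0$ and $f(x)\in\{1,-1\}$ for $x\neq 0$. Then $D=f^{-1}(1)$ satisfies $D=-D$, and $\textrm{Cay}(G,D)$ is a conference graph.
\end{lemma}
\begin{proof}
Since $f$ and $\widehat f$ are both real, Fourier inversion gives $f(-x)=f(x)$. For a nontrivial character $\psi$ we have
$$\widehat f(\psi)=-1-2\sum_{f(x)=-1}\psi(x).$$
The last sum is a rational algebraic integer. Thus $\widehat f(\psi)$ is odd, and divisibility yields $|\widehat f(\psi)|\geq\nu$. The right-hand side of~\eqref{e-parseval} equals $\nu^2(\nu^2-1)$, and there are $\nu^2-1$ nontrivial characters. Hence $\widehat f(\psi)=\pm\nu$ for all of them, while $\widehat f$ vanishes at the trivial character.

The matrix $S=[f(x-y)]_{x,y\in G}$ has the characters as eigenvectors, with eigenvalues $\widehat f(\psi)$. Therefore $S^2=\nu^2I-J$, and Lemma~\ref{lemma-conference} applies.
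\end{proof}

\section{The cycles of an antimorphism and a necessary condition for the order}

In this section we prove Theorem~\ref{thm-main}. We first show that an antimorphism has an odd number of nontrivial cycles whenever the order is not a square. If the order is congruent to $1$ modulo $8$, this produces a vector space of odd dimension over the eighth cyclotomic field, and a determinant on that space restricts the prime divisors of the order.

It is convenient to isolate what the proof uses. Let $n\equiv 1\pmod 4$. A \emph{rational model of order $n$} is a pair $(S,\sigma)$ with the following properties. The permutation $\sigma$ of $\{1,\ldots,n\}$ has one fixed point, and the lengths $\ell_1,\ldots,\ell_c$ of its other cycles are divisible by four. The matrix $S$ is rational and symmetric, and
\begin{equation}\label{e-model}
S^2=nI-J,\qquad SP=-PS,
\end{equation}
where $P$ is the permutation matrix with $Pe_v=e_{\sigma(v)}$. By Lemmas~\ref{lemma-cycles} and~\ref{lemma-conference}, a strongly regular graph $\Gamma$ with an antimorphism $\sigma$ yields the rational model $(S(\Gamma),\sigma)$.

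For $j\geq 2$ let $c_j$ be the number of cycles of $\sigma$ whose length is divisible by $2^j$. In particular, $c_2=c$. We equip $\Q^n$ with the dot product and define the subspaces
\begin{align*}
V_+&=\{x\in\Q^n : Px=x,\ \one^{\top}x=0\},\\
V_-&=\{x\in\Q^n : Px=-x\},\\
W_j&=\{x\in\Q^n : P^{2^{j-1}}x=-x\}\qquad (j\geq 2).
\end{align*}
Since $\one^{\top}P=\one^{\top}$, all of them are orthogonal to $\one$. Hence $S^2$ acts on each of them as multiplication by $n$.

\begin{lemma}\label{lemma-odd}
If the order $n$ of a rational model is not a square, then $c$ is odd.
\end{lemma}
\begin{proof}
Let $v_0$ be the fixed point of $\sigma$. Let $x_i$ be the characteristic vector of the $i$-th nontrivial cycle. Let $y_i$ be a vector that takes the values $1$ and $-1$ alternately along this cycle and vanishes elsewhere. Then $y_1,\ldots,y_c$ is a basis of $V_-$ with Gram matrix $L=\textrm{diag}(\ell_1,\ldots,\ell_c)$. The vectors $u_i=x_i-\ell_ie_{v_0}$ form a basis of $V_+$ with Gram matrix $L+\ell\ell^{\top}$, where $\ell=(\ell_1,\ldots,\ell_c)^{\top}$. Its determinant is
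$$\det(L+\ell\ell^{\top})=(1+\ell^{\top}L^{-1}\ell)\det L=(1+\ell_1+\cdots+\ell_c)\det L=n\det L.$$

By~\eqref{e-model}, $S$ maps $V_+$ into $V_-$. So $Su_i=\sum_{k}r_{ik}y_k$ for a rational matrix $R=[r_{ik}]$. Since $(Su_i)^{\top}(Su_k)=u_i^{\top}S^2u_k=n\,u_i^{\top}u_k$, we obtain
$$RLR^{\top}=n(L+\ell\ell^{\top}).$$
Taking determinants gives $(\det R)^2=n^{c+1}$. As $n$ is not a square, $c+1$ is even.
\end{proof}

\begin{lemma}\label{lemma-norm}
Consider a rational model of order $n$, and let $p$ be a prime divisor of the square-free part of $n$. Then $p\equiv 1\pmod 4$. Moreover, $p\equiv 1\pmod{2^j}$ for every $j\geq 2$ such that $c_j$ is odd.
\end{lemma}
\begin{proof}
Fix $j\geq 2$ with $c_j$ odd, and let $\zeta$ be a primitive $2^j$-th root of unity. Its minimal polynomial over $\Q$ is $X^{2^{j-1}}+1$. So $W_j$ becomes a vector space over $\Q(\zeta)$ if we let $\zeta$ act as $P$. On the vectors supported by a cycle of length $l$, the characteristic polynomial of $P$ is $X^l-1$. It contains the factor $X^{2^{j-1}}+1$ once if $2^j$ divides $l$, and not at all otherwise. Hence $W_j$ has dimension $c_j$ over $\Q(\zeta)$.

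Let $\tau$ be the automorphism of $\Q(\zeta)$ with $\tau(\zeta)=-\zeta=\zeta^{1+2^{j-1}}$. By~\eqref{e-model}, the matrix $S$ commutes with $P^{2^{j-1}}$, so it preserves $W_j$. Moreover,
$$S(\lambda x)=\tau(\lambda)\,Sx\qquad (\lambda\in\Q(\zeta),\ x\in W_j).$$
Let $M$ be the matrix of this semilinear map in some $\Q(\zeta)$-basis. Its square has the matrix $M\tau(M)$, which therefore equals $nI$. With $\delta=\det M$ we get
\begin{equation}\label{e-norm}
\delta\,\tau(\delta)=n^{c_j}.
\end{equation}

Let $\mathfrak p$ be a prime ideal of $\Z[\zeta]$ above $p$. Since $p$ is odd, it is unramified. Thus the $\mathfrak p$-adic valuation of $n^{c_j}$ is odd. If $\tau(\mathfrak p)=\mathfrak p$, then $\delta$ and $\tau(\delta)$ have equal valuations, which contradicts~\eqref{e-norm}. The Frobenius automorphism $\zeta\mapsto\zeta^p$ does fix $\mathfrak p$. Consequently,
\begin{equation}\label{e-frobenius}
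1+2^{j-1}\ \textrm{is not a power of}\ p\ \textrm{modulo}\ 2^j.
\end{equation}

The number $n$ is not a square, so $c_2$ is odd by Lemma~\ref{lemma-odd}. For $j=2$, the statement~\eqref{e-frobenius} says that $p\equiv 1\pmod 4$. Now let $j\geq 3$. The residues modulo $2^j$ that are congruent to $1$ modulo $4$ form a cyclic $2$-group, whose only involution is $1+2^{j-1}$. Every nontrivial subgroup contains this involution. By~\eqref{e-frobenius}, the subgroup generated by $p$ is trivial.
\end{proof}

Part (i) of Theorem~\ref{thm-main} is the classical condition, which we recover along the way. Part (ii) is the new one.

\begin{thm}\label{thm-main}
Let $\Gamma$ be a strongly regular self-complementary graph on $n$ vertices, and let $s$ be the square-free part of $n$.
\begin{enumerate}
\item[(i)] Every prime divisor of $s$ is congruent to $1$ modulo $4$.
\item[(ii)] If $n\equiv 1\pmod 8$, then every prime divisor of $s$ is congruent to $1$ modulo $8$.
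\end{enumerate}
The same conclusions hold for the order $n$ of any rational model.
\end{thm}
\begin{proof}
We may assume that $n$ is not a square, and it suffices to consider a rational model. Part (i) is contained in Lemma~\ref{lemma-norm}. Exactly $c_2-c_3$ cycles have length congruent to $4$ modulo $8$, so
$$n-1=\ell_1+\cdots+\ell_c\equiv 4(c_2-c_3)\pmod 8.$$
If $n\equiv 1\pmod 8$, then $c_3$ has the same parity as $c_2$, which is odd by Lemma~\ref{lemma-odd}. Now (ii) follows from Lemma~\ref{lemma-norm} with $j=3$.
\end{proof}

\begin{remark}\label{remark-forms}
By the classical descriptions of the integers represented by $x^2+y^2$ and by $x^2+2y^2$, conditions (i) and (ii) together say the following. The number $n$ is of the form $a^2+b^2$, and if $n\equiv 1\pmod 8$, then it is also of the form $a'^2+2b'^2$, where $a,b,a',b'$ are integers.
\end{remark}

\begin{exa}
The odd sums of two squares below $1000$ that are excluded by Theorem~\ref{thm-main} are
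\begin{gather*}
65,\ 145,\ 185,\ 265,\ 305,\ 377,\ 481,\ 505,\ 545,\\
585,\ 689,\ 745,\ 785,\ 793,\ 865,\ 905,\ 985.
\end{gather*}
\end{exa}

\begin{cor}\label{cor-65}
Let $t$ be an odd positive integer. On $65^t$ vertices there exist a conference graph and a vertex-transitive self-complementary graph, but no strongly regular self-complementary graph.
\end{cor}
\begin{proof}
The conference graph is provided by Lemma~\ref{lemma-known}. A lexicographic product of $t$ copies of each of the Paley graphs of orders $5$ and $13$ is vertex-transitive and self-complementary (cf.~\cite{rao}). Finally, $65^t\equiv 1\pmod 8$ and its square-free part is divisible by $5$, so Theorem~\ref{thm-main} applies.
\end{proof}

\begin{cor}\label{cor-density}
Among the integers $n\leq x$ that are congruent to $1$ modulo $8$ and are sums of two squares, the proportion of orders of strongly regular self-complementary graphs is $O\big((\log x)^{-1/4}\big)$.
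\end{cor}
\begin{proof}
Suppose that $r\leq x/5$ and all prime factors of $r$ are congruent to $1$ modulo~$4$. Then $r$ and $5r$ are sums of two squares, and one of them is congruent to $1$ modulo $8$. So there are at least $\frac12N_4(x/5)$ integers under consideration. By Theorem~\ref{thm-main} and Lemma~\ref{lemma-landau}, the number of orders among them is at most
$$\sum_{t\geq 1}N_8\Big(\frac{x}{t^2}\Big)\leq\sum_{t\leq x^{1/4}}N_8\Big(\frac{x}{t^2}\Big)+\sum_{t>x^{1/4}}\frac{x}{t^2}=O\Big(\frac{x}{(\log x)^{3/4}}\Big).$$
The estimate for $N_4$ in Lemma~\ref{lemma-landau} completes the proof.
\end{proof}

One might expect that the spaces $W_j$ with $j\geq 4$, or finer invariants of the quadratic forms involved, exclude further orders. They do not.

\begin{prop}\label{prop-rational}
Let $n\equiv 1\pmod 4$ and $n>1$. A rational model of order $n$ exists if and only if $n$ satisfies conditions (i) and (ii) of Theorem~\ref{thm-main}.
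\end{prop}
\begin{proof}
Only the existence remains to be proved. If $n\equiv 5\pmod 8$, let the nontrivial cycles of $\sigma$ be $\frac{n-1}{4}$ cycles of length four. If $n\equiv 1\pmod 8$, let them be one cycle of length eight and $\frac{n-9}{4}$ cycles of length four. We have the orthogonal decomposition
$$\Q^n=\Q\one\oplus V_+\oplus V_-\oplus W_2\oplus W_3,$$
where $W_3=0$ in the first case. We put $S\one=0$. On each of the spaces $V_+\oplus V_-$, $W_2$, and $W_3$ we shall define a linear map $S$ such that
\begin{equation}\label{e-local}
S^2x=nx,\qquad SPx=-PSx,\qquad (Sx)^{\top}(Sy)=n\,x^{\top}y.
\end{equation}
The first and the third equation imply that $S$ is symmetric, so this gives a rational model. Let $a,b,a',b'$ be as in Remark~\ref{remark-forms}.

Let $j\in\{2,3\}$, and let $\zeta$ and $\tau$ be as in the proof of Lemma~\ref{lemma-norm}. Consider a cycle of length divisible by $2^j$. Let $w$ be a vector that takes the values $1$ and $-1$ alternately at every $2^{j-1}$-th point of this cycle and vanishes elsewhere. The vectors $P^iw$ with $0\leq i<2^{j-1}$ are orthogonal, have equal length, and span the part of $W_j$ supported by the cycle. Identify $P^iw$ with $\zeta^i$. Then this part becomes $\Q(\zeta)$, and the dot product becomes a rational multiple of $\textrm{Tr}(x\bar y)$. Define
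$$Sx=\delta\,\tau(x),\qquad\textrm{where}\quad
\delta=\left\{\begin{array}{ll}a+b\zeta&\textrm{if}\ j=2,\\ a'+b'(\zeta+\zeta^3)&\textrm{if}\ j=3.\end{array}\right.$$
For $j=3$ we have $(\zeta+\zeta^3)^2=-2$. Hence in both cases $\tau(\delta)=\bar\delta$ and $\delta\bar\delta=n$, and~\eqref{e-local} follows.

It remains to treat $V_+\oplus V_-$. Write $\langle d_1,\ldots,d_r\rangle$ for the rational quadratic form $\sum_i d_ix_i^2$. Let $\varphi$, $\varphi_+$, $\varphi_-$ be the forms induced on $\ker(P-I)$, $V_+$, $V_-$, respectively. The proof of Lemma~\ref{lemma-odd} shows that $\varphi_-\cong\langle\ell_1,\ldots,\ell_c\rangle$. Since $\ker(P-I)=\Q\one\oplus V_+$ has the orthogonal basis $e_{v_0},x_1,\ldots,x_c$, we have
$$\langle n\rangle\perp\varphi_+\cong\varphi\cong\langle 1,\ell_1,\ldots,\ell_c\rangle\cong\langle 1\rangle\perp\varphi_-.$$
By the choice of $\sigma$, the form $\varphi$ is an orthogonal sum of copies of $\langle 1,1\rangle$, together with one copy of $\langle 1,2\rangle$ if $n\equiv 1\pmod 8$. These are the norm forms of $\Q(\sqrt{-1})$ and $\Q(\sqrt{-2})$. Multiplication by $a+b\sqrt{-1}$ and by $a'+b'\sqrt{-2}$ shows that $n\varphi\cong\varphi$. Therefore $\langle 1\rangle\perp n\varphi_+\cong\langle 1\rangle\perp\varphi_-$, and Witt's cancellation theorem yields $n\varphi_+\cong\varphi_-$. So there is a linear bijection $T:V_+\to V_-$ that multiplies dot products by $n$. The map $S$ that equals $T$ on $V_+$ and $nT^{-1}$ on $V_-$ satisfies~\eqref{e-local}.
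\end{proof}

The proof of Theorem~\ref{thm-main} belongs to the tradition of the Bruck--Ryser--Chowla theorem and of its refinements for symmetric designs with a prescribed automorphism (see~\cite{lander}). There the permutation preserves the structure. Here it reverses the sign of $S$. This is what makes $S$ semilinear on the spaces $W_j$, and it allows us to reach a conclusion without any assumption on the cycle type.

\section{Strongly regular self-complementary Cayley graphs}

In this section we construct graphs that are vertex-transitive, strongly regular, and self-complementary (Theorem~\ref{thm-cayley}). Lexicographic products, which settle the vertex-transitive problem, destroy strong regularity. We therefore multiply a richer structure, from which the graph is read off at the end.

Let $G$ be an abelian group of odd square order, let $\alpha$ be an automorphism of $G$, and let $h:G\to\{1,-1\}$. Write $h_j=h\circ\alpha^j$. We call the triple $(G,\alpha,h)$ \emph{admissible} if $h$ is divisible, $h_4=h$, and
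\begin{equation}\label{e-admissible}
h_0(x)h_1(x)h_2(x)h_3(x)=-1\qquad (x\in G,\ x\neq 0).
\end{equation}
Indices of $h_j$ are then read modulo $4$. The \emph{order} of the triple is $|G|$.

\begin{lemma}\label{lemma-graph}
If $(G,\alpha,h)$ is an admissible triple with $|G|>1$, then there is a strongly regular Cayley graph on $G$ for which $\alpha$ is an antimorphism.
\end{lemma}
\begin{proof}
Put
$$f=\tfrac12(h_0-h_1+h_2-h_3).$$
Then $f(0)=0$. For $x\neq 0$ the four signs $h_0(x),-h_1(x),h_2(x),-h_3(x)$ have product $-1$, so exactly three of them agree and $f(x)=\pm1$. The function $f$ is divisible by Lemma~\ref{lemma-divisible}. By Lemma~\ref{lemma-paley}, $\textrm{Cay}(G,f^{-1}(1))$ is a conference graph. Since $f\circ\alpha=-f$, the map $\alpha$ interchanges its edges and non-edges.
\end{proof}

\begin{lemma}\label{lemma-nine}
There is an admissible triple of order $9$.
\end{lemma}
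\begin{proof}
Let $G$ be the additive group of $\F_9$, let $\alpha$ be multiplication by a primitive element $\gamma$, and let $h=1_G-2\cdot 1_{\F_3}$. Then $h$ is divisible, and $h_4=h$ because $\gamma^4=-1$. For $x\neq 0$ exactly one of $x,\gamma x,\gamma^2x,\gamma^3x$ lies in $\F_3$, which gives~\eqref{e-admissible}.
\end{proof}

\begin{prop}\label{prop-fourth}
For every odd prime power $q$ there is an admissible triple of order~$q^4$.
\end{prop}
\begin{proof}
Let $K=\F_{q^2}$ and $G=K\times K$. Let $\chi$ be the quadratic character of $K^{\ast}$, and note that it is trivial on $\F_q^{\ast}$. Fix a nonsquare $\omega\in K$ and define
$$\alpha(x,y)=(y,\omega x).$$
Then $\alpha$ is $K$-linear, and $\alpha^2$ is multiplication by $\omega$.

We first construct an auxiliary function. Let $\Lambda$ be a set of coset representatives of $\F_q^{\ast}$ in $K^{\ast}$, and let $B$ be a set of coset representatives of $\F_q$ in the additive group of $K$. Since $|B|=q$ is odd, we can choose signs $\eta_b\in\{1,-1\}$ with $\sum_{b\in B}\eta_b=1$. Put
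$$U_b=\{(s,sb+t): s,t\in\F_q\}\qquad\textrm{and}\qquad F=\sum_{b\in B}\sum_{\lambda\in\Lambda}\eta_b\,\chi(\lambda)\,1_{\lambda U_b}.$$
Each $\lambda U_b$ is a subgroup of order $q^2$, so $F$ is divisible. We have $F(0,0)=0$, because $\sum_{\lambda\in\Lambda}\chi(\lambda)=0$. If $x\neq 0$, then $(x,y)\in\lambda U_b$ exactly when $\lambda\in x\F_q^{\ast}$ and $b\in y/x+\F_q$. If $y\neq 0$, then $(0,y)\in\lambda U_b$ exactly when $\lambda\in y\F_q^{\ast}$, regardless of $b$. Hence
$$F(x,y)=\left\{\begin{array}{ll}\eta_b\,\chi(x)&\textrm{if}\ x\neq 0\ \textrm{and}\ y/x\in b+\F_q,\\ \chi(y)&\textrm{if}\ x=0\ \textrm{and}\ y\neq 0.\end{array}\right.$$
Thus $F(v)=\pm1$ for $v\neq 0$, and $F(\mu v)=\chi(\mu)F(v)$ for all $\mu\in K^{\ast}$. In particular, $F\circ\alpha^2=-F$.

Next, put
$$g=\tfrac12(F+F\circ\alpha).$$
This function takes values in $\{0,1,-1\}$, is divisible by Lemma~\ref{lemma-divisible}, and satisfies $g(\mu v)=\chi(\mu)g(v)$. Moreover, $g\circ\alpha=\frac12(F\circ\alpha-F)$. Consequently,
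\begin{equation}\label{e-exactly}
\textrm{for each}\ v\neq 0\ \textrm{exactly one of}\ g(v)\ \textrm{and}\ g(\alpha(v))\ \textrm{is zero}.
\end{equation}

Call the $q^2+1$ one-dimensional $K$-subspaces of $G$ \emph{lines}. On each line, $g$ vanishes either everywhere or only at the origin. Let $\mathcal L$ be the set of lines of the first kind. By~\eqref{e-exactly}, $\alpha$ interchanges the two kinds. So $|\mathcal L|=\frac{q^2+1}{2}$, which is odd. Choose signs $\varepsilon_L\in\{1,-1\}$ with $\sum_{L\in\mathcal L}\varepsilon_L=1$, and define
$$g'=\sum_{L\in\mathcal L}\varepsilon_L1_L\qquad\textrm{and}\qquad h=g'+g.$$
Lines have order $q^2$, so $h$ is divisible. We have $h(0)=1$. At each $v\neq 0$ one of $g(v)$, $g'(v)$ is zero and the other is $\pm1$. Hence $h$ takes values in $\{1,-1\}$.

Since $\alpha^2$ fixes every line and changes the sign of $g$, we get $h_2=g'-g$ and $h_4=h$. For $v\neq 0$ it follows that
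$$h_0(v)h_2(v)=g'(v)^2-g(v)^2=\left\{\begin{array}{rl}1&\textrm{if}\ g(v)=0,\\-1&\textrm{otherwise}.\end{array}\right.$$
The product $h_1(v)h_3(v)$ is the same expression evaluated at $\alpha(v)$. So~\eqref{e-exactly} implies~\eqref{e-admissible}.
\end{proof}

\begin{prop}\label{prop-product}
If there are admissible triples of orders $n$ and $n'$, then there is one of order $nn'$.
\end{prop}
\begin{proof}
Let $(G,\alpha,h)$ and $(G',\alpha',h')$ be admissible. On $G\times G'$ consider the automorphism $\beta(x,y)=(\alpha(x),\alpha'(y))$ and the function
$$H(x,y)=\frac{h_0(x)+h_2(x)}{2}\,h_0'(y)+\frac{h_0(x)-h_2(x)}{2}\,h_1'(y),$$
which is divisible by Lemma~\ref{lemma-divisible}. The functions $H_j=H\circ\beta^j$ satisfy
\begin{equation}\label{e-product}
H_j(x,y)=\left\{\begin{array}{ll}h_j(x)\,h_j'(y)&\textrm{if}\ h_j(x)=h_{j+2}(x),\\ h_j(x)\,h_{j+1}'(y)&\textrm{otherwise}.\end{array}\right.
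\end{equation}
Thus $H$ takes values in $\{1,-1\}$ and $H_4=H$. To verify~\eqref{e-admissible}, let $(x,y)\neq(0,0)$. We separate two cases.

\medskip\noindent\textbf{Case 1.} Let $x=0$, so that $y\neq 0$. All four values $h_j(0)$ are equal. By~\eqref{e-product},
$$\prod_{j=0}^3H_j(0,y)=h(0)^4\prod_{j=0}^3h_j'(y)=-1.$$

\noindent\textbf{Case 2.} Let $x\neq 0$. By~\eqref{e-admissible} there is $i\in\{0,1\}$ with $h_i(x)=h_{i+2}(x)$ and $h_{i+1}(x)\neq h_{i+3}(x)$. For $j=i,i+1,i+2,i+3$ the second factor in~\eqref{e-product} equals $h_i'(y)$, $h_{i+2}'(y)$, $h_{i+2}'(y)$, $h_i'(y)$, respectively. The product of these four signs is $1$. Therefore
\[\prod_{j=0}^3H_j(x,y)=\prod_{j=0}^3h_j(x)=-1.\qedhere\]
\end{proof}

\begin{thm}\label{thm-cayley}
Let $n>1$. There exists a strongly regular self-complementary Cayley graph on an abelian group of order $n$ if and only if $n$ is a prime power congruent to $1$ modulo $4$, or $n\in\{m^4,9m^4\}$ for some odd $m$. In each case the graph can be chosen so that an automorphism of the group is an antimorphism.
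\end{thm}
\begin{proof}
Necessity follows from Lemmas~\ref{lemma-conference} and~\ref{lemma-wang}. If $n$ is a prime power, take the Paley graph, for which multiplication by a nonsquare is an antimorphism. Otherwise write $m=p_1\cdots p_r$ as a product of odd primes, not necessarily distinct. Proposition~\ref{prop-fourth} and Lemma~\ref{lemma-nine} provide admissible triples of orders $p_1^4,\ldots,p_r^4$, and $9$. By Proposition~\ref{prop-product} there is an admissible triple of order $n$, and Lemma~\ref{lemma-graph} gives the graph.
\end{proof}

\begin{remark}
The first orders in Theorem~\ref{thm-cayley} that are not prime powers are $5625$, $21609$, and $50625$. By Orel's results~\cite{orel}, the complementary prism of each graph in the theorem is a vertex-transitive core that is not a Cayley graph.
\end{remark}

The construction owes much to the theory of Hadamard difference sets in the groups $\Z_2^2\times G$, which are likewise described by four sign functions on $G$. For $|G|=q^4$ such sets were found by Xia~\cite{xia} when $q\equiv 3\pmod 4$, and by Chen~\cite{chen} for all odd $q$, within the framework of Wilson and Xiang~\cite{wilsonxiang}. The splitting $h=g'+g$ along two halves of a spread follows that framework, and the function $F$ is modelled on Chen's sets. The formula for $H$ is a variant of Turyn's composition~\cite{turyn1984}. Polhill~\cite{polhill} used this theory to obtain Paley type partial difference sets of orders $m^4$ and $9m^4$, so conference graphs of these orders were known. What is added here is self-complementarity. It requires the four functions to form one orbit of a group automorphism, and this symmetry to survive the product.

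Proposition~\ref{prop-rational} ignores the requirement that $S$ has zero diagonal and entries $\pm1$ elsewhere. It therefore does not produce graphs, but it suggests the following revised form of Kotzig's question.

\begin{openproblem}\label{op}
Is every odd number $n$ that satisfies conditions (i) and (ii) of Theorem~\ref{thm-main} the order of a strongly regular self-complementary graph?
\end{openproblem}

Beyond the range of Mathon's enumeration, the first orders that Theorems~\ref{thm-main} and~\ref{thm-cayley} leave undecided are $85$, $117$, $153$, $205$, $221$, and $225$.

\end{document}
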